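\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Kss}{Kss}
\DeclareMathOperator{\LF}{LF}
\DeclareMathOperator{\Ang}{Ang}

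\title{On cone angles and K-semistable domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the possible shapes of the set of coefficients for which a
log Fano pair is K-semistable. Up to a rational affine change of
coordinates, a compact set occurs if and only if it can be covered by
finitely many rational polytopes on each of which it is cut out by
non-strict polynomial inequalities over $\QQ$. Thus every finite
simplicial complex occurs, while some semialgebraic sets do not. We also
show that on a Fano manifold the cone angles of K\"ahler--Einstein edge
metrics along a single smooth ample divisor can form a set with
arbitrarily many connected components.
\end{abstract}

\maketitle

\section{Motivation and results}

When the boundary of a log Fano pair is proportional to the
anticanonical class, the Futaki invariant of a special degeneration is
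an affine function of the boundary coefficients. K-semistability is then
a convex condition, and this underlies both the cone angle continuity
method and wall crossing for K-moduli. The purpose of this article is to
describe what replaces convexity for a general boundary.

\subsection{Varying the coefficients}

We work over $\CC$. A \emph{couple} $(X,D)$ consists of a normal
projective variety $X$ and nonzero effective Weil divisors
$D=(D_1,\dots,D_k)$. It is \emph{log smooth} if $X$ is smooth and
$\sum D_j$ is reduced with simple normal crossings (snc). For
$c\in\RR^k_{\ge0}$ put
$$
\Delta_c=\sum_j c_jD_j,\qquad L_c=-K_X-\Delta_c .
$$
Following \cite{LoZ,Zhou,LZ}, the log Fano domain and the K-semistable
domain are
$$
\begin{aligned}
\LF(X,D)&=\{c\in\RR^k_{\ge0}:(X,\Delta_c)\text{ is klt and }L_c\text{ is ample}\},\\
\Kss(X,D)&=\{c\in\LF(X,D):(X,\Delta_c)\text{ is K-semistable}\}.
\end{aligned}
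$$
For a log smooth couple, $\Kss(X,D)$ is the algebraic counterpart of the
set
$$
\Ang(X,D)\subset(0,1]^k
$$
of those $\beta$ for which $X$ carries a K\"ahler--Einstein edge (KEE)
metric of positive Ricci curvature with angle $2\pi\beta_j$ along $D_j$
\cite{Don,JMR}. The dictionary is $c_j=1-\beta_j$.

\begin{problem}\label{prob}
Which sets are K-semistable domains? In particular, must $\Kss(X,D)$ and
$\Ang(X,D)$ be connected?
\end{problem}

\subsection{Proportional and non-proportional boundaries}

Suppose first that each $D_j$ is proportional to $-K_X$. For a smooth
pluri-anticanonical divisor, Li--Sun showed that the angles form an
interval \cite{LS}. Ascher--DeVleming--Liu developed the corresponding
theory of wall crossing \cite{ADL}, and Zhou proved that the closure of
$\Kss(X,D)$ is a rational polytope \cite{Zhou}.

Without proportionality the picture changes. Fujita treated the log del
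Pezzo pairs of Maeda type \cite{F20}. Loginov found threefolds whose
K-semistable domains are not polytopes \cite{Lo}.
DeVleming--Ji--Kennedy-Hunt--Quek found a K-moduli wall, for an
irreducible divisor, at an irrational root of $10c^3-34c^2+35c-10$
\cite{DJKQ}. The general result is due to Liu--Zhou \cite{LZ}: the
intersection of $\Kss(X,D)$ with a rational polytope in
$\overline{\LF(X,D)}$ on which $\vol(L_c)$ is bounded away from zero is
semialgebraic. This leaves open which semialgebraic sets occur.

\subsection{Failure of interpolation}

Our first result shows that existence at two angles says nothing about
the angles in between, even when $X$ and the $D_j$ are as well behaved
as one could ask.

\begin{theorem}\label{thm:angles}
Let $K_+$ and $K_-$ be disjoint compact subsets of
$(0,1]^m\setminus\{(1,\dots,1)\}$. There exist a K\"ahler--Einstein Fano
manifold $X$ and smooth irreducible ample divisors $D_1,\dots,D_m$, with
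$\sum D_j$ snc and $-K_X-\sum D_j$ ample, such that:
\begin{itemize}
\item[(i)] for every $\beta\in K_+$ there is a KEE metric with angle
$2\pi\beta_j$ along $D_j$;
\item[(ii)] for every $\beta\in K_-$ the pair $(X,\sum(1-\beta_j)D_j)$
is K-unstable, and there is no such metric.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:angles}
For a smooth irreducible ample divisor $D$ on a Fano manifold $X$, the
sets $\Ang(X,D)$ and $\Kss(X,D)$ can have arbitrarily many connected
components. With $m$ such divisors, every nonempty compact polyhedron in
$(0,1)^m$ is a retract of some $\Ang(X,D)$.
\end{corollary}

\subsection{The shape of a K-semistable domain}

Theorem \ref{thm:angles} prescribes the domain only approximately. The
exact answer involves the following notion. Polytopes are convex and
compact, and may have any dimension.

\begin{definition}\label{def:pb}
A compact set $\Sigma\subset\RR^m$ is \emph{piecewise basic} if it is
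covered by finitely many rational polytopes $\Lambda$, for each of which
there are $F_1,\dots,F_s\in\QQ[c_1,\dots,c_m]$ with
$$
\Sigma\cap\Lambda=\{c\in\Lambda:F_1(c)\ge0,\dots,F_s(c)\ge0\}.
$$
\end{definition}

By a \emph{rational embedding} we mean an injective affine map
$\RR^m\to\RR^k$ defined over $\QQ$. Our main result solves Problem
\ref{prob} for compact sets, up to such embeddings.

\begin{theorem}\label{thm:main}
For a compact set $\Sigma\subset\RR^m$ the following are equivalent.
\begin{itemize}
\item[(i)] $\Sigma$ is piecewise basic.
\item[(ii)] There are a log smooth couple $(X,D)$ and a rational
embedding $\iota$ such that $\iota(\Sigma)=\Kss(X,D)$.
\item[(iii)] There are a couple $(X,D)$, a rational polytope
$\Pi\subset\LF(X,D)$ and a rational embedding $\iota$ such that
$\iota(\Sigma)=\Kss(X,D)\cap\Pi$.
\end{itemize}
\end{theorem}

In this sense every finite simplicial complex is a K-semistable domain,
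and so is every compact real algebraic set defined over $\QQ$. On the
other hand, the implication (iii)$\Rightarrow$(i) is strictly stronger
than semialgebraicity; see \S\ref{sec:nonex}. The divisors $D_j$ in (ii)
may be reducible, and in both theorems the dimension of $X$ depends on
the prescribed sets.

The main construction is a blow-up of a toric manifold along disjoint
points and lines, together with a divisor $E$ on it. Each point changes
the Futaki invariant of $E$ by an explicit polynomial, and these
polynomials generate everything we need. A line placed opposite to a
point contributes a term that is polynomial only on each side of a
hyperplane. Such terms account for the word ``piecewise''.

\subsection{Organization}

Section \ref{sec:prelim} collects the results that we quote. In
\S\ref{sec:toric} we treat a simple class of couples on toric manifolds
and prove Theorem \ref{thm:angles}. The main construction is in
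\S\ref{sec:blowups}. In \S\ref{sec:finite} we show that K-semistability
is always decided by finitely many polynomial inequalities on polytopes.
Theorem \ref{thm:main} is proved in \S\ref{sec:proof}, and
\S\ref{sec:ex} contains examples. An elementary fact about piecewise
basic sets is deferred to Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The stability threshold}

Let $(X,\Delta)$ be a projective klt pair and $L$ an ample
$\RR$-divisor. For a prime divisor $E$ over $X$, let $A_{X,\Delta}(E)$ be
its log discrepancy, and put
$$
S_L(E)=\frac1{\vol(L)}\int_0^\infty\vol(L-tE)\,dt .
$$
Both extend homogeneously to divisorial valuations $v$, and
$S_{\lambda L}=\lambda S_L$. Suppose that $L$ is a $\QQ$-divisor and
that $s_1,\dots,s_{N_l}$ is a basis of $H^0(X,lL)$ compatible with the
filtration by $v$. Then, for $l$ sufficiently divisible \cite{BJ},
\begin{equation}\label{eq:S}
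S_L(v)=\lim_{l\to\infty}\frac1{lN_l}\sum_i v(s_i).
\end{equation}
Put $\delta(X,\Delta;L)=\inf_v A_{X,\Delta}(v)/S_L(v)$, and write
$\delta(X,\Delta)$ when $L=-K_X-\Delta$. A log Fano pair is K-semistable
exactly when $\delta(X,\Delta)\ge1$ \cite{F19,Li,FO,BJ}. For real
coefficients we take this as the definition, as in \cite{LZ}. For a fixed
couple we abbreviate $A_c=A_{X,\Delta_c}$, $S_c=S_{L_c}$ and
$\delta(c)=\delta(X,\Delta_c)$.

\begin{lemma}\label{lem:cont}
As $v$ ranges over all divisorial valuations, the functions
$L\mapsto\log S_L(v)$ are equicontinuous on the ample cone, and the
functions $c\mapsto\log A_c(v)$ are equicontinuous on $\LF(X,D)$. In
particular, $\delta(c)$ is continuous.
\end{lemma}

\begin{proof}
Let $n=\dim X$. If $(1+\epsilon)L-L'$ is ample, then monotonicity of the
volume gives
$\vol(L')S_{L'}(v)\le(1+\epsilon)^{n+1}\vol(L)S_L(v)$. This proves the
first claim. For the second, write the pull-back of $K_X+\Delta_c$ to a
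fixed log resolution $Y$ as $K_Y+B_c$. The divisor $B_c$ is affine in $c$
and is supported on a fixed snc divisor $B$. Locally in $c$, its
coefficients are at most $1-\eta$ for some $\eta\in(0,1)$. Since
$v(B)\le A_Y(v)$, we get $A_c(v)\ge\eta A_Y(v)$ and
$|A_c(v)-A_{c'}(v)|\le C|c-c'|A_Y(v)$.
\end{proof}

We use the following results.

\begin{theorem}\label{thm:facts}
All log Fano pairs below have rational coefficients.
\begin{itemize}
\item[(a)] {\rm\cite{BJ}} Let $(X,\Delta)$ be log Fano of dimension $n$.
Then $\delta(X,\Delta)>0$, and $(X,\Delta+\alpha G)$ is klt whenever
$0\le G\sim_\QQ-K_X-\Delta$ and $0\le\alpha<\delta(X,\Delta)/(n+1)$.
\item[(b)] {\rm\cite{BJ}} If $X$ is a projective toric manifold with
toric prime divisors $T_i$, and $L$ is an ample $\QQ$-divisor, then
$\delta(X,0;L)=1/\max_iS_L(T_i)$.
\item[(c)] {\rm\cite{Z20}} The threshold $\delta$ of a product of log
Fano pairs is the minimum of the thresholds of the factors.
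\item[(d)] {\rm\cite{LZhu,Z21}} Let $f\colon(X,\Delta)\to(X',\Delta')$ be
a finite Galois morphism of log Fano pairs with
$K_X+\Delta=f^*(K_{X'}+\Delta')$. Then one pair is K-semistable if and
only if the other is.
\item[(e)] {\rm\cite{LXZ,BLZ}} If $\delta(X,\Delta)<1$, then
$\delta(X,\Delta)$ is computed by a prime divisor over $X$. This divisor
induces a special test configuration whose central fiber has the same
threshold as $(X,\Delta)$.
\item[(f)] {\rm\cite{XZ}} Let $y$ be a closed point of an $n$-dimensional
klt pair $(Y,\Gamma)$. Let $\widehat{\vol}(y)$ be the infimum of
$A_{Y,\Gamma}(v)^n\vol(v)$ over the valuations centered at $y$. Then the
Cartier index at $y$ of any $\QQ$-Cartier Weil divisor is at most
$n^n/\widehat{\vol}(y)$.
\end{itemize}
\end{theorem}

By Lemma \ref{lem:cont}, parts (b) and (c) also hold with real
coefficients.

\subsection{K\"ahler--Einstein edge metrics}

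Let $(X,D)$ be log smooth and $c\in\LF(X,D)$. By a KEE metric we mean a
solution of $\operatorname{Ric}\omega=\omega+[\Delta_c]$ with bounded
potentials. Such a solution is smooth off $\sum D_j$ and has cone angle
$2\pi(1-c_j)$ along $D_j$ \cite{JMR,GP}.

\begin{theorem}[\cite{DZ}]\label{thm:KEE}
If $\delta(c)>1$, then a KEE metric exists. If a KEE metric exists, then
$\delta(c)\ge1$.
\end{theorem}

The first statement is \cite[Theorem 1.2]{DZ}, which allows real
coefficients. The second follows from \cite[Theorem 1.5]{DZ}: a KEE
metric minimizes the Ding functional, whose slopes along rays are
therefore nonnegative.

\section{Divisors of Fermat type}\label{sec:toric}

Let $X$ be a projective toric manifold with toric boundary $T=\sum T_i$.
For a positive integer $p$, the $p$-th power map of the torus extends to
a finite Galois morphism $f_p\colon X\to X$ with $f_p^*T_i=pT_i$. Let
$B_1,\dots,B_k$ be smooth divisors such that $T+\sum B_j$ is reduced and
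snc, and put
$$
D_j=f_p^*B_j\sim pB_j .
$$
Then each $D_j$ is smooth and $T+\sum D_j$ is snc. The following lemma is
an instance of the covering method for constructing K\"ahler--Einstein
metrics \cite{AGP}.

\begin{lemma}\label{lem:fermat}
Suppose that $c\in[0,1-1/p]^k$ and that $L_c$ is ample. Put
$s=\max_iS_c(T_i)$. If $s<1$, then $(X,\Delta_c)$ has a KEE metric. If
$s\le1$ and $c$ is rational, then $(X,\Delta_c)$ is K-semistable.
\end{lemma}

\begin{proof}
Put $\Delta'=(1-1/p)T+\sum c_jB_j$. Then
$K_X+\Delta_c=f_p^*(K_X+\Delta')$ and $-K_X-\Delta'\equiv L_c/p$. The
divisor $\Delta'$ has snc support and coefficients at most $1-1/p$.
Together with Theorem \ref{thm:facts}(b), this gives
$$
A_{X,\Delta'}(v)\ge\frac1pA_X(v),\qquad S_{L_c/p}(v)\le\frac spA_X(v).
$$
Hence $\delta(X,\Delta')\ge1/s$. If $s<1$, pull back the KEE metric of
$(X,\Delta')$ by $f_p$. The last claim follows from Theorem
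\ref{thm:facts}(d).
\end{proof}

Conversely, if $S_c(T_i)>1$ for some $i$, then $T_i$ destabilizes
$(X,\Delta_c)$. This holds for every $c\in\LF(X,D)$.

\subsection{A family of projective bundles}

We use bundles over products, in the tradition of Koiso--Sakane
\cite{KS}. Fix positive integers $J$, $r$ and $n\ge r$. On
$(\PP^n)^J\times(\PP^n)^J$ let $H_1,\dots,H_J$ and $H_1',\dots,H_J'$ be
the hyperplane classes, and put $H=\sum H_i$ and $H'=\sum H_i'$. Let
\begin{equation}\label{eq:bundle}
X=\PP\big(\cO(H)^{\oplus r}\oplus\cO(H')^{\oplus r}\big)
\end{equation}
be the bundle of rank one quotients, with tautological class $\xi$. It
has $n+1$ toric prime divisors in each class $H_i$ or $H_i'$, and $r$ in
each of the classes $\xi-H$ and $\xi-H'$. A class
$$
L=a\xi+\sum b_iH_i+\sum b_i'H_i'
$$
is ample exactly when all its coefficients are positive. Since
$-K_X=2r\xi+(n+1-r)(H+H')$, the manifold $X$ is Fano.

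Sections of multiples of $L$ have a basis of monomials in the Cox
coordinates. Sort these monomials by their degree in the coordinates of
class $\xi-H$, using
$$
L=t(\xi-H)+(a-t)(\xi-H')+\sum(b_i+t)H_i+\sum(b_i'+a-t)H_i' .
$$
In the limit, $t$ is distributed on $[0,a]$ with density proportional to
\begin{equation}\label{eq:density}
t^{r-1}(a-t)^{r-1}\prod_{i=1}^J(b_i+t)^n(b_i'+a-t)^n .
\end{equation}
Let $\bar t$ be its mean. By \eqref{eq:S}, the values of $S_L$ on the
toric prime divisors are
\begin{equation}\label{eq:values}
\frac{\bar t}r,\qquad\frac{a-\bar t}r,\qquad
\frac{b_i+\bar t}{n+1},\qquad\frac{b_i'+a-\bar t}{n+1}.
\end{equation}
For $L=-K_X$ the density is symmetric, so $\bar t=r$ and all these values
equal $1$. Thus the anticanonical polytope has its barycenter at the
origin, and $X$ is K\"ahler--Einstein \cite{WZ}.

\begin{lemma}\label{lem:dense}
Let $K\subset[0,1]^m\setminus\{0\}$ be compact. The functions
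\begin{equation}\label{eq:lambda}
\lambda(c)=\sum_{i=1}^J\Big(\frac1{1-\rho_i\cdot c}-\frac1{1-\rho_i'\cdot c}\Big),
\qquad J\ge1,\quad\rho_i,\rho_i'\in(0,1/m)^m,
\end{equation}
are dense in $C^0(K)$.
\end{lemma}

\begin{proof}
These functions form an additive group. Fix $\rho\in(0,1/m)^m$ and
$y\in\RR^m$, take $\rho_i=\rho+y/J$ and $\rho_i'=\rho$, and let
$J\to\infty$. We see that the closure of the group contains
$(y\cdot c)/(1-\rho\cdot c)^2$. It therefore contains the closed real
span of all such functions. Differentiating in $\rho$ and letting
$\rho\to0$ shows that this span contains every monomial of positive
degree. Since $0\notin K$, the Stone--Weierstrass theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:angles}]
We use the coordinates $c_j=1-\beta_j$, so that $K=K_+\cup K_-$ is a
compact subset of $[0,1)^m\setminus\{0\}$. Choose $p$ with
$K\subset[0,1-1/p]^m$, and put
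$$
r=pm,\qquad a(c)=2r-p\sum c_j .
$$
Then $r<a(c)<2r$ on $K$. Let $\tau(a,\lambda)$ be the mean of the
probability density on $[0,a]$ proportional to
$t^{r-1}(a-t)^{r-1}\exp(\lambda t)$. We have $\tau(a,0)=a/2$, and
$\tau(a,\lambda)$ increases to $a$ as $\lambda\to\infty$. So if
$\lambda(c)$ is zero on $K_+$ and a large constant on $K_-$, then
\begin{equation}\label{eq:tau}
a-r<\tau(a,\lambda)<r\ \text{ on }K_+,\qquad
\tau(a,\lambda)>r\ \text{ on }K_- .
\end{equation}
By Lemma \ref{lem:dense}, the inequalities \eqref{eq:tau} also hold for
some $\lambda$ of the form \eqref{eq:lambda}. Fix this $\lambda$, and
hence $J$, $\rho_i$ and $\rho_i'$.

For large $n$, let $X$ be as in \eqref{eq:bundle}. Choose positive
integers $d_{ij},d'_{ij}$, depending on $n$, such that
$pd_{ij}/n\to\rho_{ij}$ and $pd_{ij}'/n\to\rho_{ij}'$. Let $B_j$ be a
general member of the very ample class
$\xi+\sum_i(d_{ij}H_i+d_{ij}'H_i')$, and put $D_j=f_p^*B_j$. Each $D_j$
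is smooth and ample, hence irreducible. The coefficients of $L_c$ are
$a(c)$ and
$$
b_i=n+1-r-p\sum_jd_{ij}c_j,\qquad b_i'=n+1-r-p\sum_jd_{ij}'c_j .
$$
As $n\to\infty$, we have $b_i/n\to1-\rho_i\cdot c>0$ and
$b_i'/n\to1-\rho_i'\cdot c>0$, uniformly on $[0,1]^m$. So for large $n$
the class $L_c$ is ample on the whole cube.

After division by $\prod(b_ib_i')^n$, the product in \eqref{eq:density}
converges uniformly to $\exp(\lambda(c)t)$ times a positive function of
$c$. Hence $\bar t\to\tau(a(c),\lambda(c))$ uniformly. On $K_+$ the
limits of all the numbers \eqref{eq:values} are smaller than $1$, by
\eqref{eq:tau} and because $c\ne0$. Lemma \ref{lem:fermat} now gives (i)
for large $n$. On $K_-$ the first number in \eqref{eq:values} exceeds $1$
for large $n$. With Theorem \ref{thm:KEE}, this gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:angles}]
For the first claim, take $K_+$ and $K_-$ to be interlacing finite sets.
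For the second, let $K_+$ be the polyhedron, and let $K_-$ be the
boundary of a compact neighborhood $U\subset(0,1)^m$ that retracts onto
it. Then $U\cap\Ang(X,D)$ is open and closed in $\Ang(X,D)$. Extend the
retraction by a constant map on the complement.
\end{proof}

\subsection{Linear relations among the coefficients}

The same bundles can be used to force an affine equation.

\begin{proposition}\label{prop:pin}
Let $Q\subset[0,1)^k$ be a rational polytope, and let $\ell$ be a
rational affine function that vanishes on $Q$. There is a log smooth
couple $(Y,D^Y)$, with $k$ divisors, such that
$$
Q\subset\Kss(Y,D^Y)\subset\{\ell=0\}.
$$
\end{proposition}

\begin{proof}
Put $c_0=1/2$. After rescaling $\ell$, we can write
$\ell(c)=\sum_{j=0}^k(d_j-d_j')c_j$ with positive integers $d_j,d_j'$.
Choose an even $p$ with $Q\subset[0,1-1/p]^k$, and choose
$n>p\sum(d_j+d_j')$. Let $X$ be as in \eqref{eq:bundle} with $J=r=1$. For
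$0\le j\le k$, let $B_j$ be a general member of the free linear system
$|d_jH+d_j'H'|$, and put $D_j=f_p^*B_j$.

For $c\in[0,1)^k$, the class $L=-K_X-\sum_{j=0}^kc_jD_j$ has $a=2$,
$0<b,b'<n$ and $b'-b=p\,\ell(c)$. The density \eqref{eq:density} at
$t=1+s$ is the $n$-th power of $(b+1+s)(b'+1-s)$, and the odd part of
the latter function of $s$ is $(b'-b)s$. So $\bar t-1$ has the sign of
$\ell(c)$. By \eqref{eq:values}, all toric prime divisors have $S_L\le1$
if $\ell(c)=0$. Otherwise one of the two toric sections of the
$\PP^1$-bundle has $S_L>1$.

Let $Y\to X$ be the double cover branched along $D_0\sim pB_0$, and let
$D^Y_j$ be the pull-back of $D_j$ for $j\ge1$. The couple $(Y,D^Y)$ is
log smooth, and $-K_Y-\sum_{j\ge1}c_jD_j^Y$ is the pull-back of $L$. By
Lemma \ref{lem:fermat} and Theorem \ref{thm:facts}(d), the rational
points of $Q$ lie in $\Kss(Y,D^Y)$. By continuity, so does all of $Q$. If
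$\ell(c)\neq0$, then the pull-back of the destabilizing section is a
prime divisor on $Y$ with log discrepancy $1$ and the same value of $S$.
Hence $c\notin\Kss(Y,D^Y)$.
\end{proof}

\section{Blow-ups with a prescribed invariant}\label{sec:blowups}

In this section $\Pi\subset\RR^m$ is a rational polytope, and $c$ denotes
a point of $\Pi$. An \emph{affine family} over $\Pi$ is a collection of
log Fano pairs $(X,\Delta(c))$ with
$$
\Delta(c)=\sum\gamma_j(c)D_j ,
$$
where $(X,D)$ is a log smooth couple and the $\gamma_j\colon\Pi\to(0,1)$
are rational affine functions. We write $x_+=\max(x,0)$.

\begin{proposition}\label{prop:family}
Let $P\in\QQ[c_1,\dots,c_m]$, let $\ell_1,\dots,\ell_s$ be rational
affine functions $(s\ge0)$, and let $\kappa>0$. There exist an affine
family over $\Pi$ and a function $R$ on $\Pi$ such that:
\begin{itemize}
\item[(i)] $R\ge\kappa\sum_i(\ell_i)_+^4$, and $R(c)=0$ whenever
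$\ell_i(c)\le0$ for all $i$;
\item[(ii)] for every $c\in\Pi$, the numbers $\delta(X,\Delta(c))-1$ and
$P(c)+R(c)$ are both positive, both zero or both negative.
\end{itemize}
\end{proposition}

For $s=0$ this says that KEE metrics exist where $P>0$ and do not exist
where $P<0$, for an arbitrary rational polynomial $P$.

\subsection{Reduction to one divisor}

We first show that the boundary can be chosen so that one given divisor
decides stability.

\begin{lemma}\label{lem:one}
Let $X$ be a projective manifold of dimension $d\ge2$ and $E$ a smooth
prime divisor. Let $\Theta$ be a $\QQ$-divisor with coefficients in
$(0,1)$ whose support does not contain $E$. Suppose that $E+\Theta$ has
snc support and that $M=-K_X-E-\Theta$ is ample. Let $L(c)$, $c\in\Pi$,
be ample classes given by a rational affine map. Then there is an affine
family $(X,\Delta(c))$ such that $\delta(X,\Delta(c))-1$ has the same
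sign as $1-S_{L(c)}(E)$ for all $c\in\Pi$.
\end{lemma}

\begin{proof}
We claim that there is a constant $C$ such that
\begin{equation}\label{eq:SE}
S_{L(c)}(v)\le S_{L(c)}(E)\,v(E)+C\,A_{X,E}(v)
\end{equation}
for all $c\in\Pi$ and all divisorial $v$. By continuity we may assume
that $c$ is rational. As in \cite{AZ}, choose a basis
$s_1,\dots,s_{N_l}$ of $H^0(X,lL(c))$ that is compatible with both $v$
and $\ord_E$, and write
$$
\frac1{lN_l}\sum\dv(s_i)=\sigma_lE+\Gamma_l ,
$$
where $\Gamma_l\ge0$ does not contain $E$. Fix a very ample divisor $H$.
The numbers $\sigma_l$ and $\Gamma_l\cdot H^{d-1}$ are at most
$L(c)\cdot H^{d-1}$. Hence both $\Gamma_l\cdot H^{d-1}$ and
$\Gamma_l\cdot E\cdot H^{d-2}$ are smaller than a constant $C$
independent of $c$, $l$ and $v$. All multiplicities of $\Gamma_l/C$ and
of $\Gamma_l|_E/C$ are then smaller than $1$. By inversion of adjunction
\cite[Theorem 5.50]{KM}, the pair $(X,E+\Gamma_l/C)$ is plt, so
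$v(\Gamma_l)\le CA_{X,E}(v)$. Letting $l\to\infty$ and using
\eqref{eq:S} proves \eqref{eq:SE}.

Choose general very ample divisors $H_i$ whose classes form a basis of
$N^1(X)_\QQ$ in which all coordinates of $M$ lie in $(0,1/2)$. For a
small rational $\epsilon>0$ we have
$$
M+\epsilon\big(E-L(c)\big)\equiv\sum\mu_i(c)H_i ,
$$
with rational affine functions $\mu_i\colon\Pi\to(0,1/2)$. Put
$$
\Delta(c)=(1-\epsilon)E+\Theta+\sum\mu_i(c)H_i .
$$
Then $-K_X-\Delta(c)\equiv\epsilon L(c)$, so this is an affine family.
Choose $\eta\in(0,1/2)$ such that the coefficients of $\Theta$ are at
most $1-\eta$, and take $\epsilon\le\eta/(2C)$. Since the support of
$\Delta(c)$ is snc, and by \eqref{eq:SE},
$$
\begin{aligned}
A_{X,\Delta(c)}(v)&\ge\epsilon\,v(E)+\eta\,A_{X,E}(v),\\
S_{\epsilon L(c)}(v)&\le\epsilon\,S_{L(c)}(E)\,v(E)+\tfrac12\eta\,A_{X,E}(v).
\end{aligned}
$$
Both are equalities for $v=\ord_E$. Therefore
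$$
\min\{2,\,1/S_{L(c)}(E)\}\le\delta(X,\Delta(c))\le1/S_{L(c)}(E),
$$
and the lemma follows.
\end{proof}

\subsection{The construction}\label{sec:constr}

Let $n\ge3$, and let $Z$ be a projective toric manifold of dimension
$n-1$. We can choose $Z$ with as many torus-fixed points as we like.
Polarize $Z$ by three times an ample divisor, and let $Q_Z$ be the moment
polytope. Put
$$
W=Z\times\PP^1,\qquad Q=Q_Z\times[0,1].
$$
Let $L_0$ be the ample class on $W\times\PP^1$ with moment polytope
$Q\times[0,2]$, and let $x$ be the coordinate on the last factor.

A fixed point $z\in Z$ determines a point $o_z=(z,0)$ and a line
$C_z=\{z\}\times\PP^1$ in $W$. To each $z$ we assign at most one of the
following configurations of centers in $W\times\PP^1$. Each center is
given a \emph{size}.
\begin{itemize}
\item[$\mathrm I_+(\theta)$:] the point $(o_z,\infty)$, of size
$\theta(c)$;
\item[$\mathrm I_-(\theta)$:] the point $(o_z,0)$, of size $\theta(c)$;
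\item[$\mathrm{II}(\ell)$:] the point $(o_z,\infty)$, of size
$\frac16-\ell(c)$, and the line $C_z\times\{1\}$, of size $\frac16$.
\end{itemize}
Here $\theta$ and $\ell$ are rational affine functions with
$0<\theta<\frac13$ and $|\ell|\le\frac1{12}$ on $\Pi$. The centers are
pairwise disjoint. Let
$$
\pi\colon X\to W\times\PP^1
$$
be their blow-up, with exceptional divisors $F_\nu$, and let
$\theta_\nu(c)$ be the corresponding sizes. Put
$$
L(c)=\pi^*L_0-\sum\theta_\nu(c)F_\nu ,
$$
and let $E$ be the proper transform of $W\times\{0\}$.

\begin{lemma}\label{lem:ample}
The classes $L(c)$ are ample, and there is a divisor $\Theta$ as in
Lemma \ref{lem:one}.
\end{lemma}

\begin{proof}
For $x\in\{0,1,\infty\}$, let $X^x$ be the blow-up of the centers lying
in $W\times\{x\}$. It is toric, after a change of the coordinate $x$.
Consider on $X^x$ the class $L_0/3-\sum\theta_\nu F_\nu$, where the sum
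is over these centers. We check that it is positive on every invariant
curve. For curves in the exceptional divisors this holds because the
centers have trivial normal bundles. Any other invariant curve either
lies in the direction of $Z$, has $L_0/3$-degree at least $1$ and meets
at most two centers, or has $L_0/3$-degree at least $1/3$ and meets at
most one. As all sizes are smaller than $1/3$, the class is ample. Now
$X$ embeds in $X^0\times X^1\times X^\infty$, and $L(c)$ is the sum of
the pull-backs of these three classes. So $L(c)$ is ample.

Let $G_x=\pi^*(W\times\{x\})$, and let $G$ be the common class of these
reduced divisors. Let $T$ be the proper transform of $T_W\times\PP^1$,
where $T_W$ is the toric boundary of $W$. The centers are strata of the
snc divisor $T_W\times\PP^1+W\times\{0,1,\infty\}$. Hence
$B=T+G_0+G_1+G_\infty$ is snc and $K_X+B\sim G$.

Fix a rational $c\in\Pi$. Take a rational interior point $u$ of $Q$
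outside the corner regions described below, and a divisible $l$. The
monomial section $\chi^{lu}$ of $lL_0$, constant in $x$, vanishes along
each center to order greater than $l\theta_\nu(c)$. It defines an
effective $\QQ$-divisor $N\sim_\QQ L(c)$. This divisor is supported in
$B-E$, and it contains every component of $T+G_0-E$. For a small rational
$\eta>0$, put
$$
\Theta=T+(G_0-E)+\tfrac13(G_1+G_\infty)-\eta N .
$$
Its coefficients lie in $(0,1)$, and
$-K_X-E-\Theta\sim_\QQ\frac13G+\eta N$ is ample.
\end{proof}

For a fixed point $z$, let $u_1,\dots,u_{n-1}$ be the lattice distances
to the facets of $Q_Z$ through the corresponding vertex, and let $u_n$ be
the coordinate on $[0,1]$. The \emph{corner region} of $z$ is
$$
\{u\in Q:u_1+\dots+u_{n-1}\le1/3\}.
$$
All edges of $Q_Z$ have lattice length at least $3$. So each corner
region is the product of a simplex and $[0,1]$, and different corner
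regions are disjoint.

\begin{lemma}\label{lem:formula}
Put
$$
q(\theta)=\frac{\theta^{n+1}}{(n+1)!}-\frac{\theta^{n+2}}{(n+2)!}.
$$
The number $\vol(L(c))\big(1-S_{L(c)}(E)\big)/(n+1)!$ is a sum of
contributions, one from each configuration. The contribution of
$\mathrm I_\pm(\theta)$ is $\pm q(\theta)$, and that of
$\mathrm{II}(\ell)$ is $h(\ell)+\rho(\ell)$. Here $h$ is a rational
polynomial of degree at most $n+2$, and
$$
\rho(\ell)=0\ \text{ for }\ell\le0,\qquad
\rho(\ell)\ge\kappa_n\ell^4\ \text{ for }\ell>0 .
$$
The functions $h,\rho$ and the constant $\kappa_n>0$ depend only on $n$.
\end{lemma}

\begin{proof}
By continuity we may assume that $c$ is rational. To a point center of
size $\theta$ attach the function $(\theta-u_1-\dots-u_n)_+$ on $Q$. To a
line center attach $(\frac16-u_1-\dots-u_{n-1})_+$. For
$x\in\{0,1,\infty\}$, let $\varphi_x$ be the sum of the functions
attached to the centers in $W\times\{x\}$.

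The torus of $W$ acts on $H^0(X,lL(c))$. For $u\in Q$ with $lu$ integral,
the weight space of $lu$ consists of the sections $\chi^{lu}g(x)$, where
$g$ is a polynomial with
$$
\deg g\le l(2-\varphi_\infty(u)),\qquad
\ord_1g\ge l\varphi_1(u),\qquad\ord_0g\ge l\varphi_0(u).
$$
The order of such a section along $E$ is $\ord_0g$. So in a compatible
basis of this weight space, each integer from $l\varphi_0$ to
$l(2-\varphi_1-\varphi_\infty)$ occurs as an order exactly once. By
\eqref{eq:S}, the number to be computed is
$$
\int_Q\int_{\varphi_0}^{2-\varphi_1-\varphi_\infty}(1-t)\,dt\,du
=\int_Q\Big(\psi(\varphi_\infty)+\psi(\varphi_1)-\psi(\varphi_0)
-\varphi_1\varphi_\infty\Big)du ,
$$
where $\psi(y)=y-y^2/2$. The integrand vanishes outside the corner
regions, so the integral is a sum over the configurations.

The integral of $\psi((\theta-u_1-\dots-u_n)_+)$ is $q(\theta)$. This
settles the cases $\mathrm I_\pm$. For $\mathrm{II}(\ell)$, put
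$\theta=\frac16-\ell$. Over the corner region, the integral of
$\psi(\varphi_1)$ is a rational constant. Integrating first in $u_n$, and
putting $y=u_1+\dots+u_{n-1}$, we find
$$
\int\varphi_1\varphi_\infty\,du=\int_0^{\min(\theta,1/6)}\omega(y)\,dy,
\qquad
\omega(y)=\frac{(\theta-y)^2(\frac16-y)\,y^{n-2}}{2\,(n-2)!}.
$$
The integral $\int_0^{1/6}\omega$ is a quadratic polynomial in $\ell$
with rational coefficients. So the contribution has the stated form, with
$\rho(\ell)=0$ for $\ell\le0$. For $\ell>0$, since
$\theta\ge\frac1{12}$,
$$
\rho(\ell)=\int_\theta^{1/6}\omega(y)\,dy
\ge\frac{12^{2-n}}{2\,(n-2)!}\cdot\frac{\ell^4}{12}.\qedhere
$$
\end{proof}

\begin{remark}
For surfaces, additive corrections to the Futaki invariant coming from
points blown up on the boundary curve were computed by
Cheltsov--Rubinstein, by flopping the deformation to the normal cone
\cite{CR}. The configurations $\mathrm I_-$ are of this kind.
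\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:family}]
After rescaling the $\ell_i$ and increasing $\kappa$, we may assume that
$|\ell_i|\le\frac1{12}$ on $\Pi$. Choose $n\ge3$ with $n+2\ge\deg P$, and
a positive integer $N_1\ge\kappa/\kappa_n$.

Let $\theta$ range over the rational affine functions on $\RR^m$ with
$0<\theta<\frac13$ on $\Pi$. We claim that the polynomials $q(\theta)$
span, over $\QQ$, all rational polynomials of degree at most $n+2$.
Indeed, these $\theta$ are Zariski dense among affine functions. So a
linear form that kills all of these $q(\theta)$ kills $q(\theta)$ for
every affine $\theta$. By scaling, it kills every $\theta^{n+2}$, and
such powers span the whole space.

Hence there is a positive integer $N_2$ such that
$$
N_2\Big(P-N_1\sum_ih(\ell_i)\Big)=\sum_\nu\pm q(\theta_\nu),
$$
where the sum is finite and repetitions are allowed. Choose $Z$ with
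enough fixed points. In \S\ref{sec:constr}, use one configuration
$\mathrm I_\pm(\theta_\nu)$ for each term on the right, and $N_1N_2$
configurations $\mathrm{II}(\ell_i)$ for each $i$. By Lemma
\ref{lem:formula},
$$
\frac{\vol(L(c))}{(n+1)!}\big(1-S_{L(c)}(E)\big)=N_2\big(P(c)+R(c)\big),
\qquad R=N_1\sum_i\rho(\ell_i).
$$
The function $R$ satisfies (i). Lemmas \ref{lem:ample} and \ref{lem:one}
give (ii).
\end{proof}

\section{Finitely many inequalities}\label{sec:finite}

We now turn to the opposite direction. In this section $(X,D)$ is an
arbitrary couple of dimension $n$, and $\Pi\subset\LF(X,D)$ is a rational
polytope.

\begin{proposition}\label{prop:finite}
The set $\Pi\setminus\Kss(X,D)$ is a finite union of sets of the form
$\{c\in\Lambda:F(c)<0\}$, where $\Lambda\subset\Pi$ is a rational simplex
and $F\in\QQ[c_1,\dots,c_k]$.
\end{proposition}

As in the work of Liu--Zhou \cite{LZ}, the source of finiteness is the
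boundedness of degenerations. We use it in the form of a bound on the
degrees of generators of a multigraded ring.

\subsection{Bounded generation}

Let $\Lambda\subset\Pi$ be a rational simplex with vertices
$e_0,\dots,e_q$, and let $r$ be such that all $rL_{e_i}$ are Cartier. Put
$$
R^\Lambda=\bigoplus_{a\in\NN^{q+1}}R_a,\qquad
R_a=H^0\Big(X,\sum a_i\,rL_{e_i}\Big).
$$
We write $|a|=\sum a_i$, and denote the unit vectors by
$\one_0,\dots,\one_q$. A prime divisor $E$ over $X$ filters $R^\Lambda$
by the order of vanishing. The associated graded ring
$\gr_ER^\Lambda=\bigoplus_a\gr_ER_a$ is a domain.

\begin{lemma}\label{lem:bounded}
There exist a finite set $\mathcal S$ of rational simplices in $\Pi$ and
a positive integer $r$ with the following properties. For each vertex $e$
of a simplex in $\mathcal S$, the divisor $r\Delta_e$ is integral and
$rL_e$ is very ample. For each rational $c\in\Pi$ with $\delta(c)<1$,
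there are a divisor $E$ computing $\delta(c)$ and a simplex
$\Lambda\in\mathcal S$ containing $c$ such that
\begin{equation}\label{eq:gen}
\gr_ER_{\one_i}\cdot\gr_ER_a=\gr_ER_{a+\one_i}\qquad\text{whenever }a_i\ge n .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cont} and Theorem \ref{thm:facts}(a), we can fix a
rational $\alpha\in(0,1)$ with $\alpha<\delta(c)/(n+1)$ on $\Pi$. Fix
also a rational $\eta>0$ such that the two classes
$\frac\alpha2L_c\pm\eta L_e$ are ample for all $c,e\in\Pi$. Below,
``bounded'' means bounded independently of $c$.

Given $c$, let $E$ be as in Theorem \ref{thm:facts}(e). Let
$\cX\to\mathbb A^1$ be a small $\QQ$-factorialization \cite{BCHM} of the
total space of the induced special test configuration, and let $Y$ be its
central fiber. Let $\mathcal D_j$ be the proper transform of
$D_j\times\mathbb A^1$. For $e\in\Pi$ put
$$
\cL_e=-K_\cX-\sum e_j\mathcal D_j,\qquad N_e=\cL_e|_Y ,
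$$
where in this formula the $e_j$ are the coordinates of $e$. The pair
$(\cX,Y+\sum c_j\mathcal D_j)$ is plt and $Y$ is irreducible. So $Y$ is
normal, and adjunction gives a klt pair $(Y,\Gamma)$ that is crepant over
the central fiber of the special test configuration. The divisor
$N_c\sim_\QQ-K_Y-\Gamma$ is semiample and big, of volume $\vol(L_c)$. By
Theorem \ref{thm:facts}(a) and (e),
\begin{equation}\label{eq:alpha}
(Y,\Gamma+\alpha G)\text{ is klt whenever }0\le G\sim_\QQ N_c .
\end{equation}

\smallskip
\emph{Step 1: Cartier indices are bounded.} Let $v$ be a valuation
centered at a closed point of $Y$. If $t^n\vol(v)<\vol(N_c)$, then a
dimension count produces $0\le G\sim_\QQ N_c$ with $v(G)\ge t$. By
\eqref{eq:alpha}, $A_{Y,\Gamma}(v)\ge\alpha t$. Thus
$\widehat{\vol}\ge\alpha^n\vol(L_c)$ at every closed point of $Y$. By
Theorem \ref{thm:facts}(f), there is an integer $r_0$, independent of
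$c$, such that $r_0$ times any $\QQ$-Cartier Weil divisor on $Y$ is
Cartier.

Now let $\mathcal B$ be a Weil divisor on $\cX$. The sheaf
$\cO_\cX(r_0\mathcal B)$ is Cohen--Macaulay \cite[Corollary 5.25]{KM},
and $\cX$ is smooth at the codimension one points of $Y$. So the
restriction of this sheaf to $Y$ is the invertible sheaf
$\cO_Y(r_0\mathcal B|_Y)$. By Nakayama's lemma, $r_0\mathcal B$ is
Cartier near $Y$.

\smallskip
\emph{Step 2: the set $\Pi_c=\{e\in\Pi:N_e\text{ is nef}\}$ belongs to a
finite list of rational polytopes.} Let $e$ be a vertex of $\Pi$.
Specializing effective divisors from $X$, we obtain effective
$\QQ$-divisors $G^\pm\sim_\QQ\frac\alpha2N_c\pm\eta N_e$ on $Y$. Since
$G^++G^-\sim_\QQ\alpha N_c$, both pairs $(Y,\Gamma+G^\pm)$ are klt.
Adding a general effective $\QQ$-divisor in the semiample class
$(1-\frac\alpha2)N_c$, we get klt pairs $(Y,B^\pm)$ with
$$
K_Y+B^\pm\sim_\QQ\pm\eta N_e .
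$$
The variety $Y$ is of Fano type, so its cone of curves has finitely many
extremal rays, each spanned by a curve. Let $C$ be a curve of least
degree in one of them. The bound on lengths in the cone theorem
\cite[Theorem 3.7]{KM}, applied to $(Y,B^\pm)$, gives
$|N_e\cdot C|\le2n/\eta$. By Step 1, the denominator of $N_e\cdot C$ is
bounded. This holds for every vertex $e$ of $\Pi$. Hence the affine
function $e\mapsto N_e\cdot C$ on $\Pi$ belongs to a finite list of
rational affine functions, and the claim follows.

\smallskip
\emph{Step 3: generation.} Let $\mathcal S$ consist of all simplices
spanned by vertices of one of the polytopes $\Pi_c$. Since $c\in\Pi_c$,
there is $\Lambda\in\mathcal S$ with $c\in\Lambda\subset\Pi_c$. Let
$e_0,\dots,e_q$ be its vertices. The divisor $-K_Y-\Gamma$ is nef and
big. So every nef Cartier divisor on $Y$ has no higher cohomology, and a
multiple of it depending only on $n$ is base point free \cite{Ko}. By
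Step 1, we can choose $r$ independently of $c$ so that the first claim of
the lemma holds, each $r\cL_{e_i}$ is Cartier, and each $rN_{e_i}$ is
base point free.

The module $H^0(\cX,\sum a_ir\cL_{e_i})$ is the Rees module of the
filtration of $R_a$ by $\ord_E$, up to a shift that is linear in $a$.
By the vanishing of $H^1$ on $Y$ and base change,
$$
\gr_ER^\Lambda\cong\bigoplus_aH^0\Big(Y,\sum a_i\,rN_{e_i}\Big).
$$
If $a_i\ge n$, then the divisors of degrees $a-j\one_i$, for
$1\le j\le n$, are nef and so have no higher cohomology. The Koszul
complex of the free linear system $|rN_{e_i}|$ now gives \eqref{eq:gen}.
\end{proof}

\subsection{Cones of valuations}

Next we place each of these divisors $E$ in one of finitely many cones of
valuations on which both $A$ and $S$ are linear. The passage from prime
initial ideals to valuations is standard; see \cite{KaM}.

\begin{lemma}\label{lem:cones}
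Fix $\Lambda\in\mathcal S$. There is a finite list of pairs
$(\sigma,\Phi)$ with the following properties. Each $\sigma$ is a
relatively open rational polyhedral cone in some $\RR^N$, and each
$\Phi(e,w)$ is a polynomial with rational coefficients that is linear in
$w\in\RR^N$. For every $E$ satisfying \eqref{eq:gen}, there are a pair
$(\sigma,\Phi)$ in the list and divisorial valuations $v_w$, indexed by
$w\in\sigma\cap\QQ^N$, such that $\ord_E$ is one of the $v_w$ and
\begin{equation}\label{eq:Phi}
\vol(L_e)\big(A_e(v_w)-S_e(v_w)\big)=\Phi(e,w)\qquad\text{for all }e\in\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
Write $R=R^\Lambda$.

\smallskip
\emph{Step 1: the cone.} For each $a\neq0$ with all $a_i\le n$, choose a
basis of $R_a$ compatible with $\ord_E$. Let $x_1,\dots,x_N$ be the union
of these bases, and put $w^0=(\ord_Ex_j)_j$. By \eqref{eq:gen}, the
images of the $x_j$ generate $\gr_ER$. Hence
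$$
R=\CC[x]/I,\qquad\gr_ER=\CC[x]/\ini_{w^0}I ,
$$
where $I$ is homogeneous and $\ini_w$ selects the terms of least
$w$-weight. Let $I_0$ be the lexicographic initial ideal of
$\ini_{w^0}I$. The graded ring $\CC[x]$ and the Hilbert function of $I_0$
do not depend on $E$. There are only finitely many monomial ideals with a
given Hilbert function \cite{Mac}. Choose $d\ge\max\{r(n+1),n(q+1)\}$
such that all of them are generated in degrees $|a|\le d$.

Let $\sigma$ be the set of $w\in\RR^N$ that order the monomials of
degrees $|a|\le d$ in the same way as $w^0$ does, ties included. Here the
constant monomial is included too. There are finitely many possibilities
for $\sigma$. For $w\in\sigma$, a Gr\"obner basis of $I$ in degrees
$|a|\le d$ has the same initial forms for $w$ as for $w^0$. So
$\ini_{w^0}I\subset\ini_wI$, and the two ideals are equal because their
Hilbert functions agree.

Call a monomial \emph{standard} if it is not in $I_0$. For every
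$w\in\sigma$, the standard monomials form a basis of $R$ compatible with
the filtration by $w$-weight. The associated graded ring is the domain
$\gr_ER$. So this filtration is a valuation on $R$, and it induces a
valuation $v_w$ of $\CC(X)$.

The coordinates of $w$ have the same signs as those of $w^0$. Thus all
weights are nonnegative, and in each degree $\one_i$ there is a variable
of weight zero and, as $rL_{e_i}$ is very ample, also one of positive
weight. It follows that $v_w$ is nontrivial, and that a variable of
weight zero generates its line bundle at the center of $v_w$. Hence, for
$s\in R_a$,
\begin{equation}\label{eq:vw}
v_w(s)\text{ is the least $w$-weight of a standard monomial occurring in }s .
\end{equation}
Also $v_w(x_j)=w_j$, because $x_j$ is nonzero in $\gr_ER$.

\smallskip
\emph{Step 2: log discrepancies.} Let $w\in\sigma$ be rational. By
\eqref{eq:gen}, the $(n+1)$-dimensional ring $\bigoplus_l\gr_ER_{l\one_0}$
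is finite over the subring generated in degree $\one_0$. So there are
variables $y_0,\dots,y_n$ of degree $\one_0$ whose images in $\gr_ER$ are
algebraically independent. Put $f_j=y_j/y_0$ and
$$
\Omega=d\log f_1\wedge\dots\wedge d\log f_n .
$$
The restriction of $v_w$ to $\CC(f_1,\dots,f_n)$ is a nontrivial monomial
valuation with rational weights. After a monomial change of coordinates,
$v_w(f_1)\ne0$, and $f_2,\dots,f_n$ are units with algebraically
independent residues. Therefore $v_w$ is divisorial, and $\Omega$ has a
pole of order exactly one along the corresponding divisor. Since
$\dv\Omega$ is a canonical divisor on $X$, this means that
$$
A_e(v_w)=-v_w(\dv\Omega+\Delta_e).
$$

The twisted form $y_0\cdots y_n\Omega$ is regular on the smooth locus of
$X$. So for a vertex $e_i$ and a variable $x'$ of degree $\one_i$, the
divisor
$$
r\Big(\dv\Omega+\sum_j\dv y_j+\Delta_{e_i}\Big)+\dv x'
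$$
is effective. It is the divisor of some $s\in R$ of degree
$r(n+1)\one_0$, and
$$
rA_{e_i}(v_w)=r\sum_jv_w(y_j)+v_w(x')-v_w(s).
$$
Since $r(n+1)\le d$, the least weight in \eqref{eq:vw} is attained by the
same monomial throughout $\sigma$. Thus $A_{e_i}(v_w)$ is a rational
linear form in $w$, taken from a finite list. As $A_e(v_w)$ is affine in
$e$, these forms determine it on $\Lambda$.

\smallskip
\emph{Step 3: expected orders of vanishing.} Let $W(a,w)$ be the sum of
the $w$-weights of the standard monomials of degree $a$. It is linear in
$w$ and is determined by $I_0$. Let $e=\sum a_ie_i/|a|$ with all $a_i>0$.
By \eqref{eq:S} and \eqref{eq:vw},
\begin{equation}\label{eq:W}
\vol(L_e)S_e(v_w)=\lim_{l\to\infty}\frac{n!\,W(la,w)}{(lr|a|)^{n+1}} .
\end{equation}
By \eqref{eq:gen}, $\gr_ER$ is a finite module over the polynomial ring
in the variables of degrees $\one_0,\dots,\one_q$. Take a finite free
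resolution that is graded by both degree and $w$-weight. It shows that
$W(a,w)$ agrees with a rational polynomial in $a$ when all $a_i$ are
large. Since $W(a,w)=O(|a|^{n+1})$, this polynomial has degree at most
$n+1$. So \eqref{eq:W} is a rational polynomial in the barycentric
coordinates of $e$. It is linear in $w$ and is determined by $I_0$ and
$\sigma$. By continuity, the same formula holds on all of $\Lambda$.

Finally, $\vol(L_e)=L_e^n$ is a rational polynomial in $e$. Steps 2 and 3
now give \eqref{eq:Phi}, with finitely many possibilities for $\Phi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
Consider the finitely many triples $(\Lambda,\sigma,\Phi)$ that actually
arise in Lemma \ref{lem:cones} from some $E$. For each of them, choose
finitely many rational generators $w^j$ of the closed cone $\bar\sigma$.
Let $U$ be the union of all the sets
$$
\{e\in\Lambda:\Phi(e,w^j)<0\}.
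$$
If $e\in U$, then $\Phi(e,w)<0$ for some rational $w\in\sigma$ close to
$w^j$. So $v_w$ destabilizes $(X,\Delta_e)$.

Conversely, let $e\in\Pi$ satisfy $\delta(e)<1$. Take a rational
$c\in\Pi$ close to $e$, and let $E$ and $\Lambda$ be given by Lemma
\ref{lem:bounded}. If $c$ is close enough, then $A_e(E)<S_e(E)$ by Lemma
\ref{lem:cont}. Moreover $e\in\Lambda$, because $\mathcal S$ is a finite
collection of closed sets. By Lemma \ref{lem:cones}, $\Phi(e,w)<0$ for
some $w\in\sigma$. By linearity, $\Phi(e,w^j)<0$ for some $j$, so
$e\in U$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\emph{(ii)$\Rightarrow$(iii).} For a log smooth couple, $\LF(X,D)$ is
convex and open in $\RR^k_{\ge0}$. So each of its compact subsets lies in
a rational polytope $\Pi\subset\LF(X,D)$.

\smallskip
\emph{(iii)$\Rightarrow$(i).} By Proposition \ref{prop:finite} and Lemma
\ref{lem:pb}, the set $\Kss(X,D)\cap\Pi$ is piecewise basic. Its preimage
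under a rational embedding is again piecewise basic.

\smallskip
\emph{(i)$\Rightarrow$(ii).} After a rational affine change of
coordinates, $\Sigma$ lies in the interior of $\Pi=[0,\frac12]^m$. Lemma
\ref{lem:pb}(c) provides finitely many data
$(P,\kappa,\ell_1,\dots,\ell_s)$. Apply Proposition \ref{prop:family} to
each of them. If $c\in\Sigma$, then for every datum
$$
P(c)+R(c)\ge P(c)+\kappa\sum_i\ell_i(c)_+^4\ge0 .
$$
If $c\in\Pi\setminus\Sigma$, then $R(c)=0$ and $P(c)<0$ for some datum.
Let
$$
\Big(X',\ \sum_{j=1}^{k'}\gamma_j(c)D_j'\Big)
$$
be the product of the resulting affine families. By Theorem
\ref{thm:facts}(c), this pair is K-semistable exactly when $c\in\Sigma$.

It remains to exclude the coefficient vectors that do not come from
$\Pi$. Put $k=k'+2m$, and consider the rational embedding
$$
\iota(c)=\big(\gamma_1(c),\dots,\gamma_{k'}(c),\ c_1,\dots,c_m,\
\tfrac12-c_1,\dots,\tfrac12-c_m\big).
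$$
The last $2m$ coordinates ensure that
$$
\iota(\RR^m)\cap\RR^k_{\ge0}=\iota(\Pi)\subset[0,1)^k .
$$
The affine subspace $\iota(\RR^m)$ is the zero set of finitely many
rational affine functions. Apply Proposition \ref{prop:pin} to each of
them, with $Q=\iota(\Pi)$. We obtain log smooth couples
$(Y_\nu,D^{Y_\nu})$ whose K-semistable domains intersect exactly in
$\iota(\Pi)$.

Put $X=X'\times\prod_\nu Y_\nu$. Let $D_j$ be the sum of the pull-backs
of all the $D_j^{Y_\nu}$ and, if $j\le k'$, of $D_j'$. The couple $(X,D)$
is log smooth. A product pair is log Fano exactly when each factor is. So
Theorem \ref{thm:facts}(c) gives $\Kss(X,D)=\iota(\Sigma)$.
\qed

\section{Further examples}\label{sec:ex}

\subsection{Subsets of the line}

A compact subset of $\RR$ is piecewise basic if and only if it is a
finite union of closed intervals, possibly degenerate, with algebraic
endpoints. One direction is clear. For the other, cover the set by short
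rational intervals, each containing at most one endpoint and no other
root of the minimal polynomial $f$ of that endpoint. On each interval,
one of the inequalities $f\ge0$, $-f\ge0$, $-f^2\ge0$ or $\pm1\ge0$
defines the set.

In particular, for every number field $\mathbb F\subset\RR$ there is a
log smooth couple that is K-semistable for exactly one coefficient
vector, and the entries of this vector generate $\mathbb F$.

\subsection{Topological types}

A finite union of rational polytopes is piecewise basic. Every finite
simplicial complex is a union of faces of a standard simplex, so it is
homeomorphic to the K-semistable domain of a log smooth couple.
Conversely, compact semialgebraic sets can be triangulated \cite{BCR}.
Thus the compact K-semistable domains of log smooth couples are, up to
homeomorphism, exactly the compact polyhedra.

\subsection{A semialgebraic set that does not occur}\label{sec:nonex}

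The set
$$
\Sigma=\{(x,y)\in[1,2]^2:\ x^2\ge2\ \text{ or }\ y^2\ge3\}
$$
is compact and semialgebraic over $\QQ$. We show that it is not piecewise
basic, so that it satisfies neither (ii) nor (iii) of Theorem
\ref{thm:main}.

Suppose otherwise. The point $(\sqrt2,\sqrt3)$ lies on no rational line,
so it is an interior point of one of the polytopes $\Lambda$ in
Definition \ref{def:pb}. Near this point, $\Sigma$ is defined by
inequalities $F_i\ge0$ with $F_i\neq0$. Write
$F_i=(x-\sqrt2)^{k_i}G_i$ in $\RR[x,y]$, with $k_i$ maximal. Choose
$y_-<\sqrt3<y_+$ close to $\sqrt3$ so that $G_i(\sqrt2,y_\pm)\ne0$ for
all $i$.

The set $\Sigma$ contains a neighborhood of $(\sqrt2,y_+)$, so every
$k_i$ is even. It also contains the points near $(\sqrt2,y_-)$ with
$x>\sqrt2$, so $G_i(\sqrt2,y_-)>0$ for all $i$. But then $\Sigma$
contains a neighborhood of $(\sqrt2,y_-)$, which is false.

\appendix
\section{Piecewise basic sets}\label{app}

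\begin{lemma}\label{lem:pb}
Let $\Sigma$ be a compact subset of a rational polytope
$\Pi\subset\RR^m$. The following are equivalent.
\begin{itemize}
\item[(a)] $\Sigma$ is piecewise basic.
\item[(b)] $\Pi\setminus\Sigma$ is a finite union of sets
$\{c\in\Lambda:F(c)<0\}$, where $\Lambda\subset\Pi$ is a rational
polytope and $F$ is a rational polynomial.
\item[(c)] There are finitely many data $(P,\kappa,\ell_1,\dots,\ell_s)$,
each consisting of a rational polynomial, a positive integer and rational
affine functions, with two properties. First, for each datum,
$P+\kappa\sum(\ell_i)_+^4\ge0$ on $\Sigma$. Second, for each
$c\in\Pi\setminus\Sigma$ there is a datum with $P(c)<0$ and
$\ell_i(c)\le0$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). We may assume that the polytopes $\Lambda$ of
Definition \ref{def:pb} lie in $\Pi$. Each $\Lambda\setminus\Sigma$ is a
finite union of sets of the required form. The remaining set
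$\Pi\setminus\bigcup\Lambda$ is a finite union of relative interiors of
rational polytopes $\Lambda'$. Such a relative interior equals
$\{c\in\Lambda':-\prod\ell_i(c)<0\}$, where the inequalities $\ell_i\ge0$
define the facets of $\Lambda'$.

(b)$\Rightarrow$(c). Note that $\Sigma$ is semialgebraic. Given one of
the pairs $(\Lambda,F)$, write $\Lambda=\{\ell_1\le0,\dots,\ell_s\le0\}$.
On $\Sigma$, the function $(-F)_+$ vanishes wherever $\sum(\ell_i)_+^4$
does. By the \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR}, there
are positive integers $M$ and $\kappa$ such that
$$
(-F)_+^M\le\kappa\sum(\ell_i)_+^4\quad\text{on }\Sigma .
$$
Increasing $M$ and $\kappa$, we may assume that $M$ is odd. Take $P=F^M$.

(c)$\Rightarrow$(a). The two properties show that $\Sigma$ is the subset
of $\Pi$ on which all the functions $P+\kappa\sum(\ell_i)_+^4$ are
nonnegative. The hyperplanes $\ell_i=0$ cut $\Pi$ into finitely many
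rational polytopes, and on each of them these functions are rational
polynomials.
\end{proof}

\end{document}
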